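\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kpar}{\kappa_{\rm par}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\QI}{Q_{\rm I}}
\newcommand{\QIII}{Q_{\rm III}}
\newcommand{\K}{\mathcal K}

\title[Quotients of twisted partial group algebras]{The maximal ring of quotients of a twisted partial group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be a partial factor set of a group $G$ over a field $\kappa$. Dokuchaev and Jerez decomposed $\kpar^\sigma G$ into matrix algebras over twisted subgroup algebras when the associated space $\Omega_\sigma$ is discrete. We remove this hypothesis by passing to the maximal right ring of quotients, which in the discrete case is the algebra itself. For all $G$ and $\sigma$ this ring is the product of such matrix algebras, one for each orbit of isolated points, and of two regular self-injective rings of types $\mathrm I_\infty$ and $\mathrm{III}$. For countable $G$ we determine the latter completely: they are built from three rings which depend only on $\kappa$, and we find all possible multiplicities. In particular, $\kpar G$ has the same maximal right ring of quotients as the free algebra of countably infinite rank if and only if $G$ is countably infinite. The main tool is a uniqueness theorem for maximal rings of quotients of arbitrary nonsingular algebras of countable dimension. We also compute the radical and the center of $\kpar^\sigma G$ and give an exact criterion for the ideal intersection property.
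\end{abstract}

\maketitle

\section{Introduction}

The partial representations of a group $G$ are the representations of its partial group algebra $\kpar G$ (see \cite{Ex}, \cite{DEP}). For the partial projective representations of \cite{DN} with a given factor set $\sigma$, the same role is played by the twisted partial group algebra $\kpar^\sigma G$ of \cite{DJ1}. Dokuchaev and Jerez \cite{DJ} realized it as the twisted crossed product of a partial action of $G$ on a closed subspace $\Omega_\sigma$ of $2^G$. Extending the result of \cite{DEP} for finite groups, they proved \cite[Theorem 6.4]{DJ} that
\begin{equation}\label{eq:DJ}
\kpar^\sigma G\cong\bigoplus_i M_{n_i}(\kappa^{\sigma_i}H_i)\qquad\text{if $\Omega_\sigma$ is discrete.}
\end{equation}
Here $i$ runs over the orbits, $n_i$ is the size of the orbit, $H_i$ is an isotropy group and $\sigma_i$ is the restriction of $\sigma$ to $H_i\times H_i$.

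Since $\Omega_\sigma$ is compact, the hypothesis of \eqref{eq:DJ} means that the algebra is finite dimensional. Thus it excludes $\kpar G$ for every infinite $G$. For infinite groups there are related results on representations of finite degree \cite{DZ} and on $K$-groups \cite{Li}, \cite{CL}, but they do not decompose a ring.

The aim of this article is to extend \eqref{eq:DJ} to all $G$ and $\sigma$. The algebra itself is never a product of two infinite dimensional algebras (Proposition~\ref{p:ideals}), so we work with its maximal right ring of quotients $Q(\kpar^\sigma G)$. In the discrete case this changes nothing, because the algebras in \eqref{eq:DJ} are self-injective. With no hypothesis on $G$, $\sigma$ or $\kappa$ we prove that
\begin{equation}\label{eq:A}
Q(\kpar^\sigma G)\cong\prod_{i\in I}M_{n_i}(\kappa^{\sigma_i}H_i)\times\QI\times\QIII ,
\end{equation}
where $I$ indexes the orbits of isolated points, and $\QI$, $\QIII$ are regular right self-injective rings of types $\mathrm I_\infty$ and $\mathrm{III}$, possibly zero. If $G$ is countable, then
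\begin{equation}\label{eq:B}
\QI\cong Q(M_\infty(\K))^{\varepsilon},\qquad
\QIII\cong Q(\kappa\langle X\rangle)^{m}\times Q(\K\langle X\rangle)^{\delta}.
\end{equation}
The exponents $\varepsilon,\delta\in\{0,1\}$ and $0\le m\le\aleph_0$ denote direct powers and are read off from the partial action. Throughout, $X$ is a countably infinite set of non-commuting variables. The algebra $\K$ consists of the locally constant $\kappa$-valued functions on dense open subsets of the Cantor set, two of them being identified if they agree on a dense open set. Finally, $M_\infty(\K)$ is spanned by the scalar and the finitely supported $\mathbb N\times\mathbb N$ matrices over $\K$.

Section~\ref{s:rings} collects the ring theory that we need. In Section~\ref{s:isolated} we sharpen the argument behind the criterion for topological freeness in \cite[Theorem 8.21]{DJ}. This gives the radical, the center, and all ideals which miss the canonical commutative subalgebra. In particular, the sufficient condition of \cite[Corollary 8.4]{DJ} is replaced by a necessary and sufficient one. In Section~\ref{s:quot} we split off the matrix factors, and in Section~\ref{s:types} we prove \eqref{eq:A} as Theorem~\ref{t:A}.

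Section~\ref{s:free} does not involve partial actions. Its result, Theorem~\ref{t:free}, concerns any right nonsingular algebra $R$ of countable dimension: if $Q(R)$ has no factor of type I, then $Q(R)\cong Q(C\langle X\rangle)$, where $C$ is the center of $Q(R)$. We know of no earlier occurrence of this theorem. It was suggested by the uniqueness theorem of Sullivan, Weiss and Wright \cite{SWW} for generic dynamics and the associated monotone complete $C^*$-algebras. In ring theory the closest work we know is that of Hannah and O'Meara \cite{HO} on the simplicity of maximal quotient rings under countability assumptions.

In Section~\ref{s:countable} we prove \eqref{eq:B} as Theorem~\ref{t:B} and show that every triple $(\varepsilon,m,\delta)$ occurs. Section~\ref{s:untwisted} deals with $\kpar G$ and shows that countability is needed in \eqref{eq:B}. For uncountable groups we do not classify $\QIII$. Already for $\sigma=1$ it is not determined by $|G|$.

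The field $\kappa$ is arbitrary, rings are unital, and modules are right modules.

\section{Some remarks on rings of quotients}\label{s:rings}

We write $M\lesssim N$ if $M$ embeds in $N$, and $M\le_eN$ if $M$ is an essential submodule of $N$. The injective hull of $M$ is $E(M)$.

An overring $S\supseteq R$ is a \textbf{ring of right quotients} of $R$ if for all $s,s'\in S$ with $s'\ne0$ there is $r\in R$ with $sr\in R$ and $s'r\neq0$. The largest one is denoted by $Q(R)$. A right ideal $D$ of $R$ is \textbf{dense} if for all $a,b\in R$ with $b\ne0$ there is $r\in R$ with $ar\in D$ and $br\ne0$. The following facts are in \cite[\S\S8, 13, 14]{La}.

\begin{enumerate}[(Q1)]
\item $Q(S)=Q(R)$ for every ring of right quotients $S$ of $R$. Moreover, $Q(R\times R')=Q(R)\times Q(R')$, and $Q(R)=R$ if $R$ is right self-injective.
\item A homomorphism from a dense right ideal to $R$ is left multiplication by a unique element of $Q(R)$. An element of $Q(R)$ commuting with $R$ is central.
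\item If $R$ is right nonsingular, then $Q(R)$ is von Neumann regular and right self-injective, and every overring $S$ with $R_R\le_eS_R$ is a ring of right quotients.
\end{enumerate}

Now let $S$ be a regular right self-injective ring. Its center $C$ is again regular. We use the following facts from \cite[Chapters 3, 9, 10]{Go}.

\begin{enumerate}[(S1)]
\item Principal right ideals are projective, injective and nonsingular. Their finite sums are principal, as are the kernels and images of homomorphisms between them. Every right ideal is essential in a principal one.
\item The central idempotents form a complete Boolean algebra. If $\mathcal Z$ is a \textbf{partition of unity}, i.e.\ a maximal orthogonal family of non-zero central idempotents, then $S=\prod_{z\in\mathcal Z}zS$. The \textbf{central cover} $\cc(M)$ of a right ideal (or of an element) is the least central idempotent acting on it as the identity, and $M$ is \textbf{faithful} if $\cc(M)=1$. Two principal right ideals have isomorphic non-zero submodules if and only if their central covers are not orthogonal.
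\item For principal $M,N$ there is a central idempotent $z$ with $zM\lesssim zN$ and $(1-z)N\lesssim(1-z)M$.
\item An idempotent $e$, or the module $eS$, is \textbf{directly finite} if $eS$ is not isomorphic to a proper direct summand of itself. Such modules cancel from direct sums. Injective modules which embed in each other are isomorphic \cite{Bu}.
\item An idempotent $e$ is \textbf{abelian} if all idempotents of $eSe$ are central in $eSe$. Equivalently, $N^2\lesssim eS$ implies $N=0$.
\item $S$ is uniquely a product of rings of type I (there is a faithful abelian idempotent), type II (there is a faithful directly finite idempotent, but no non-zero abelian one) and type III (there is no non-zero directly finite idempotent). A ring of type I is a product of rings $M_n(A_n)$, with $A_n$ abelian regular, and of a ring of type $\mathrm I_\infty$. Rings of types $\mathrm I_\infty$ and III satisfy $S_S\cong S_S^2$.
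\end{enumerate}

The next lemma is also standard.

\begin{lemma}\label{l:std}
\begin{enumerate}[(i)]
\item For an idempotent $e$, the center of $eSe$ is $eC$.
\item Let $W\subseteq S$ be a finitely generated $C$-module. Below every non-zero central idempotent there is a non-zero central idempotent $z$ such that $zW$ is free over $zC$.
\item If $S$ has no non-zero abelian idempotents, then every principal right ideal is the direct sum of two isomorphic ones. We call this \textbf{halving}.
\item Let $N$ and the $M_j$ be principal, with $N$ directly finite. If every finite subsum of $\bigoplus_jM_j$ embeds in $N$, then so does the whole sum.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c$ be central in $eSe$. If $\sum a_keb_k=0$, then $y=\sum a_kcb_k$ lies in $SeS$ and $eSy=0$, so $y=0$ by semiprimeness. Hence $\sum a_keb_k\mapsto\sum a_kcb_k$ is a bimodule endomorphism of $SeS$. Extend it by zero on the annihilator of $SeS$. It is then defined on an essential ideal, so it is multiplication by a central element $c'$, and $c=c'e$.

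(ii) If the generators satisfy a non-trivial relation, pass to a direct factor in which one of its coefficients is invertible. Discard the corresponding generator and repeat.

(iii) Take a maximal independent family of submodules $N_j\oplus N_j'$ with $N_j\cong N_j'$. Its sum is essential by (S5). Now take the injective hulls of $\bigoplus N_j$ and $\bigoplus N_j'$.

(iv) We use induction on the cardinality of the index set, which we may assume infinite. Well-order it so that proper initial segments have smaller cardinality. Suppose that the $M_j$, $j<k$, have been embedded independently, and write $N=L\oplus L'$, where $L$ is the injective hull of the sum of their images. By the induction hypothesis $L\oplus M_k\lesssim N$. Hence $M_k\lesssim L'$ by (S4), and the recursion continues.
\end{proof}

\section{Isolated points and matrix summands}\label{s:isolated}

Fix a group $G$ and a factor set $\sigma\in pm(G)$, and put $\Lambda=\kpar^\sigma G$ and $\Omega=\Omega_\sigma$. We recall their description from \cite[Sections 3 and 4]{DJ}. The space $\Omega$ is a closed subspace of $\{\xi\subseteq G:1\in\xi\}$, and it is hereditary:
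\begin{equation}\label{eq:her}
1\in\eta\subseteq\xi\in\Omega\ \Longrightarrow\ \eta\in\Omega .
\end{equation}
An element $g$ acts by $\xi\mapsto g\xi$ from $D_{g^{-1}}$ to $D_g=\{\xi\in\Omega:g\in\xi\}$. A base of the topology is formed by the \textbf{cylinders}
\[
(\alpha,\gamma)^\sigma=\{\xi\in\Omega:\alpha\subseteq\xi,\ \xi\cap\gamma=\varnothing\},
\]
where $\alpha\in\Omega$ and $\gamma\subseteq G\setminus\alpha$ are finite.

The algebra $\Lambda$ contains the algebra $B^\sigma$ of locally constant functions $\Omega\to\kappa$. Every $a\in\Lambda$ is uniquely a finite sum $\sum_g[g]a_g$, with \textbf{coefficients} $a_g\in B^\sigma$ supported in $D_{g^{-1}}$. We have $[1]=1$ and $[g]=[g]1_{D_{g^{-1}}}$. If $V\neq\varnothing$ is compact open and $hV$, $ghV$ are defined, then
\[
[h]1_V=1_{hV}[h],\qquad [g][h]1_V=\sigma(g,h)[gh]1_V,\qquad\sigma(g,h)\ne0 .
\]

By \eqref{eq:her} the finite sets are dense in $\Omega$, so every isolated point $\xi$ is finite. Its orbit $\{g^{-1}\xi:g\in\xi\}$ and its stabilizer, which is contained in $\xi$, are then finite too. Let $\Omega_0$ be the set of isolated points, and let $O_i$, $i\in I$, be its orbits. Choose $\xi_i\in O_i$ with stabilizer $H_i$, and put $n_i=|O_i|$ and $\sigma_i=\sigma|_{H_i\times H_i}$.

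The idempotent $f_i=1_{O_i}$ is central in $\Lambda$. It is the sum of the $n_i$ orthogonal, pairwise equivalent idempotents $1_{\{\xi\}}$, $\xi\in O_i$. The corner at $\xi_i$ has the basis $[h]1_{\{\xi_i\}}$, $h\in H_i$. Thus, exactly as in \cite[Section 6]{DJ},
\begin{equation}\label{eq:block}
f_i\Lambda\cong M_{n_i}(\kappa^{\sigma_i}H_i).
\end{equation}
This is a Frobenius algebra, so it is self-injective. By compactness, the ideal $\Lambda_0=\bigoplus_if_i\Lambda$ consists of the elements whose coefficients vanish outside $\Omega_0$.

\begin{definition}
A \textbf{frame} is a pair $(V,T)$, with $V\neq\varnothing$ compact open and $T\subseteq G$ finite, such that the sets $gV$, $g\in T$, are defined and pairwise disjoint. We put $L(V,T)=\sum_{g\in T}\kappa[g]1_V$.
\end{definition}

\begin{remark}\label{r:frame}
Let $S$ be $\Lambda$ or $Q(\Lambda)$. The map $(1_VS)^T\to S$, $(x_g)\mapsto\sum[g]x_g$, is split injective, since left multiplication by $[g^{-1}]1_{gV}$ recovers $x_g$ up to a non-zero scalar. Hence $n$ linearly independent elements of $L(V,T)$ generate a direct summand of $S_S$ isomorphic to $(1_VS)^n$. Also $1_V\in\Lambda a$ for every non-zero $a\in L(V,T)$. If $a\in1_US$ for a compact open set $U$, then $gV\subseteq U$ for each $g$ which occurs in $a$.
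\end{remark}

Compression by a small idempotent $1_V$ is the usual way of exploiting topological freeness (cf.\ \cite{GOR}). The next lemma, which refines the argument of \cite[Lemma 8.8]{DJ}, makes it available near every non-isolated point.

\begin{lemma}\label{l:frame}
Let $T\subseteq G$ be finite, and let $U\subseteq\bigcap_{g\in T}D_{g^{-1}}$ be an open set containing a non-isolated point. Then there is a frame $(V,T)$ with $V\subseteq U$.
\end{lemma}

\begin{proof}
The set $U$ contains an infinite cylinder $(\alpha,\gamma)^\sigma$. By \eqref{eq:her} this cylinder contains $\eta=\alpha\cup\{h\}$ for infinitely many $h$. Choose $h\notin T^{-1}T\alpha$. If $g\eta=g'\eta$ with $g,g'\in T$, then $gh\in g'\alpha\cup\{g'h\}$, which forces $g=g'$. Take for $V$ a sufficiently small neighborhood of $\eta$.
\end{proof}

\begin{proposition}\label{p:ideals}
\begin{enumerate}[(i)]
\item The Jacobson radical of $\Lambda$ is $\bigoplus_iM_{n_i}(J(\kappa^{\sigma_i}H_i))$.
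\item The ideals $\mathcal I$ with $\mathcal I\cap B^\sigma=0$ are the sums $\bigoplus_iM_{n_i}(\mathcal I_i)$, where each $\mathcal I_i$ is a proper ideal of $\kappa^{\sigma_i}H_i$. Hence every non-zero ideal meets $B^\sigma$ non-trivially if and only if all the algebras $\kappa^{\sigma_i}H_i$ are simple.
\item The center of $\Lambda$ is $\kappa1+\bigoplus_iZ(f_i\Lambda)$. Hence in any decomposition $\Lambda=A\times A'$ one factor is finite dimensional.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\notin\Lambda_0$. Some coefficient of $a$ is non-zero at a non-isolated point, and all coefficients are constant near that point. Lemma~\ref{l:frame} gives a frame with $0\ne a1_V\in L(V,T)$. By Remark~\ref{r:frame}, $a\Lambda$ contains a non-zero idempotent and $1_V\in\Lambda a\Lambda$. So the radical and the ideals in (ii) lie in $\Lambda_0$. Now (i) and (ii) follow from \eqref{eq:block}, since an ideal inside $\Lambda_0$ meets $B^\sigma$ non-trivially exactly when it contains some $1_{\{\xi\}}$.

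Let $a$ be central. If $g\neq1$ and $a_g$ is non-zero at a non-isolated point, then we may choose the frame above with $1,g\in T$ and $1_{gV}a1_V\ne0$, which is impossible. After subtracting finitely many of the $f_ia$ we may therefore assume that $a\in B^\sigma$. Then $a$ is constant on orbits.

If $\alpha$ is a finite non-isolated point, then $\alpha\cup\{h\}\in\Omega$ for an infinite sequence of distinct elements $h$. Along this sequence $\alpha\cup\{h\}\to\alpha$ and $h^{-1}(\alpha\cup\{h\})\to\{1\}$, so $a(\alpha)=a(\{1\})$. An infinite point is the limit of its finite subsets containing $1$, and these are non-isolated. Thus $a-a(\{1\})\in\Lambda_0$.
\end{proof}

\begin{remark}
By (iii), $\Lambda$ is a product of finite dimensional algebras only when $\Omega$ is discrete. By (ii), the intersection property does not imply topological freeness. For example, if $\kappa=\mathbb R$, $G=\{1,g\}$ and $\sigma$ is the cocycle with $\sigma(g,g)=-1$, then $\Lambda\cong\mathbb R\times\mathbb C$.
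\end{remark}

\section{The maximal ring of quotients}\label{s:quot}

Put $Q=Q(\Lambda)$. For an open set $U$ let $\Lambda(U)$ be the sum of the right ideals $1_V\Lambda$, with $V\subseteq U$ compact open. It is a two-sided ideal if $U$ is invariant.

\begin{lemma}\label{l:dense}
If $U$ is dense in $\Omega$, then $\Lambda(U)$ is a dense right ideal. Consequently, if the union of compact open sets $V_j$ is a dense subset of a compact open set $V$, then $\sum_j1_{V_j}Q\le_e1_VQ$.
\end{lemma}

\begin{proof}
Let $a,b\in\Lambda$ with $b\ne0$, and start with the support $W$ of a non-zero coefficient of $b$. For each of the finitely many $g$ with $a_g\neq0$, shrink $W$ to a non-empty compact open set which either misses $D_{g^{-1}}$ or is mapped by $g$ into $U$. Then $a1_W\in\Lambda(U)$ and $b1_W\ne0$. For the second assertion take $U=(\Omega\setminus V)\cup\bigcup_jV_j$.
\end{proof}

The set $\Omega_1=\Omega\setminus\overline{\Omega_0}$ is open and invariant. Put $\Lambda_1=\Lambda(\Omega_1)$. By Lemma~\ref{l:dense} the ideal $\Lambda_0\oplus\Lambda_1$ is dense, so its projection onto $\Lambda_0$ is given by a central idempotent $f\in Q$. By (Q1), $f_iQ=f_i\Lambda$. The map $fQ\to\prod_if_i\Lambda$ is injective, because its kernel annihilates $\Lambda_0\oplus\Lambda_1$. It is surjective by (Q2), because each element of the product defines an endomorphism of $\Lambda_0$, which we extend by zero on $\Lambda_1$. Writing $Q_1=(1-f)Q$, we obtain
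\begin{equation}\label{eq:split}
Q\cong\prod_{i\in I}M_{n_i}(\kappa^{\sigma_i}H_i)\times Q_1,\qquad Q_1=Q((1-f)\Lambda).
\end{equation}

From now on $U$, $U'$ and $V$ denote \textbf{non-empty compact open subsets of $\Omega_1$}.

\begin{lemma}\label{l:local}
Let $J$ be a non-zero $\Lambda$-submodule of $Q_1$, and let $q_1,\dots,q_n\in Q$. There are a frame $(V,T)$ and $0\ne a\in J$ such that $a,q_1a,\dots,q_na\in L(V,T)$.
\end{lemma}

\begin{proof}
Since $Q$ is a ring of right quotients, there is $0\ne b\in J$ with $b,q_1b,\dots,q_nb\in\Lambda$. As $b\Lambda_0=0$, we have $b\Lambda_1\ne0$, so we may assume that $b\in\Lambda_1$. Choose $U$ such that $b1_U\ne0$ and all coefficients of these $n+1$ elements are constant on $U$. Let $T$ consist of those $g$ for which one of the coefficients at $g$ is non-zero on $U$. Apply Lemma~\ref{l:frame} and put $a=b1_V$.
\end{proof}

By Remark~\ref{r:frame}, every non-zero right ideal of $(1-f)\Lambda$ contains a non-zero idempotent. Hence this ring is right nonsingular, and $Q_1$ is regular and right self-injective. Let $C$ be the center of $Q_1$. We call $U$ \textbf{wandering} if it meets each orbit in at most one point.

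\begin{proposition}\label{p:dict}
\begin{enumerate}[(i)]
\item Every non-zero right ideal of $Q_1$ contains a copy of some $1_VQ$.
\item If $N\ne0$ is a right ideal of $Q_1$ and $N^n\lesssim1_UQ$, then there is a frame $(V,T)$ with $|T|\ge n$ and $gV\subseteq U$ for all $g\in T$. In particular, $1_U$ is abelian if and only if $U$ is wandering.
\item $\cc(1_U)\cc(1_{U'})\ne0$ if and only if some orbit meets both $U$ and $U'$.
\item Let $c\in C$, and let $z\in C$ be an idempotent with $z1_U\ne0$. Then there is $U'\subseteq U$ with $z1_{U'}=1_{U'}$ and $c1_{U'}\in\kappa1_{U'}$.
\item If $e\in Q_1$ is an abelian idempotent, then $eQe=eC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each item is an application of Lemma~\ref{l:local} and Remark~\ref{r:frame}, and (i) is immediate.

(ii) The $n$ embeddings of $N$ are left multiplications by some $q_1,\dots,q_n$. Take $J=N$. The elements $q_ka$ are linearly independent and lie in $1_UQ$, so it is enough to keep those $g\in T$ which occur in them. The case $n=2$ shows that $1_U$ is abelian if $U$ is wandering. Conversely, if $\xi\ne g\xi$ both lie in $U$, then $(1_VQ)^2\lesssim1_UQ$ for a small neighborhood $V$ of $\xi$.

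(iii) If an orbit meets both sets, then $1_{U'}[g]1_U\ne0$ for some $g$. Conversely, (S2) gives a non-zero $J\subseteq1_UQ$ and an element $q_1$ which embeds $J$ in $1_{U'}Q$. Then $a$ and $q_1a$ are non-zero, so $V$ has a translate in $U$ and a translate in $U'$.

(iv) Take $J=z1_UQ$ and $q_1=c$. Choose $g$ occurring in $a$ and put $U'=gV\subseteq U$. The element $1_{U'}a[g^{-1}]$ is a non-zero scalar multiple of $1_{U'}$. It is fixed by $z$, and its product with $c$ is $1_{U'}(ca)[g^{-1}]\in\kappa1_{U'}$.

(v) Let $q\in eQe$, and let $z$ be a central idempotent with $ze\ne0$. Take $J=zeQ$ and $q_1=q$. By (S5), $qa=\beta a$ for some $\beta\in\kappa$. So the kernel of $q-\beta$ on $zeQ$ is $e'Q$ for a non-zero idempotent $e'\in zeQe$. As $e'$ is central in $eQe$, we have $e'Q(e-e')=0$. Hence $e'=z'e$ with $z'=\cc(e')\le z$, and $z'q=\beta z'e$. Taking a maximal orthogonal family of such $z'$ and using (S2), we get $q\in eC$.
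\end{proof}

\begin{remark}\label{r:center}
By (i) and (iv), for each $c\in C$ there is a partition of unity of $Q_1$ on each member of which $c$ is a scalar. By (S2), every choice of scalars along a partition of unity defines an element of $C$. Thus the center of a direct factor of $Q_1$ is determined, as a $\kappa$-algebra, by its Boolean algebra of idempotents. It is $\kappa$ if that algebra is $\{0,1\}$, and it is $\K$ if that algebra is the algebra of regular open subsets of the Cantor set.
\end{remark}

\section{Decomposition for an arbitrary group}\label{s:types}

We now show that only the types $\mathrm I_\infty$ and III occur in $Q_1$.

\begin{lemma}\label{l:If}
$Q_1$ has no non-zero direct factor $M_n(A)$ with $A$ abelian regular.
\end{lemma}

\begin{proof}
Let $zQ$ be such a factor. Since $A$ is a subdirect product of division rings, every nilpotent $x\in zQ$ satisfies $x^n=0$. By Proposition~\ref{p:dict}(i), some $1_U$ lies in $zQ$. The set $U$ contains a point $\xi$ with more than $n$ elements, for otherwise a member of $U$ of maximal size would be isolated. Let $T$ consist of the inverses of $n+1$ elements of $\xi$. Lemma~\ref{l:frame} gives a frame $(V,T)$ with $V\subseteq U$. Then $(1_VQ)^{n+1}$ is isomorphic to a direct summand of $zQ$, so $zQ$ contains a nilpotent element of index $n+1$. This is a contradiction.
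\end{proof}

To exclude type II we use \eqref{eq:her}. For a finite set $F\subseteq G$ write $U_F=\{\xi\in U:\xi\cap F=\varnothing\}$.

\begin{lemma}\label{l:cover}
Let $U=(\alpha,\gamma)^\sigma$, and suppose that $1_U$ lies in a factor of $Q_1$ without non-zero abelian idempotents. If $F$ is finite and disjoint from $\alpha$, then $\cc(1_{U_F})=\cc(1_U)$.
\end{lemma}

\begin{proof}
Otherwise Proposition~\ref{p:dict}(iv) gives a cylinder $U'=(\alpha',\gamma')^\sigma\subseteq U$ with $\cc(1_{U'})\cc(1_{U_F})=0$. By repeated halving and Proposition~\ref{p:dict}(ii), there is $\xi\in U'$ such that $h\xi\in U'$ for more than $|F||\alpha'|$ elements $h$. One of them satisfies $hF\cap\alpha'=\varnothing$. By \eqref{eq:her}, the set $\eta=\xi\setminus F$ belongs to $U_F$, and $h\eta=h\xi\setminus hF$ belongs to $U'$. This contradicts Proposition~\ref{p:dict}(iii).
\end{proof}

\begin{proposition}\label{p:II}
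$Q_1$ has no non-zero direct factor of type $\mathrm{II}$.
\end{proposition}

\begin{proof}
Suppose that it has one. By Proposition~\ref{p:dict}(i) there is a cylinder $U=(\alpha,\gamma)^\sigma$ such that $P=1_UQ$ is directly finite and lies in this factor. Repeated halving gives independent principal right ideals $N_0,N_1,\ldots\subseteq P$, each with central cover $z_0=\cc(P)$.

\smallskip
\emph{Claim. Let $n\geq1$, let $F_0\subseteq G$ be finite, and let $0\ne z\le z_0$ be a central idempotent. Then there are a finite set $F$ disjoint from $F_0$ and a central idempotent $0\ne z'\le z$ with $z'1_{U_F}Q\lesssim z'N_n$.}
\smallskip

If not, (S3) gives $zN_n\lesssim z1_{U_F}Q$ for all such $F$. Write $zP=zN_n\oplus N'$. Cancelling $zN_n$, we get $z1_{U\setminus U_F}Q\lesssim N'$. The sets $U\setminus U_F$ form a directed family. Their union omits only the finitely many points of $U$ which are contained in $F_0$, so it is dense in $U$. Choose a maximal disjoint family of compact open subsets $V_j$ of this union. By compactness, each finite subsum of $\bigoplus_jz1_{V_j}Q$ embeds in $N'$. By Lemmas~\ref{l:std}(iv) and~\ref{l:dense}, $zP\lesssim N'$. This contradicts direct finiteness and proves the claim.

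Using the claim and Zorn's lemma, construct partitions $\mathcal Z_1,\mathcal Z_2,\dots$ of $z_0$, each refining the previous one, and finite sets $F(n,z)$ for $z\in\mathcal Z_n$, such that
\[
P_{n,z}:=z1_{U_{F(n,z)}}Q\lesssim zN_n .
\]
We choose $F(n,z)$ disjoint from the sets attached to the predecessors of $z$ in $\mathcal Z_1,\dots,\mathcal Z_{n-1}$.

We show that $\sum P_{n,z}\le_eP$. Let $U'=(\alpha',\gamma')^\sigma\subseteq U$ be a cylinder, and put $k=|\alpha'|+1$. Choose $z_1\ge\dots\ge z_k$ with $z_j\in\mathcal Z_j$ and $z_k1_{U'}\ne0$. The $k$ sets $F(j,z_j)$ are pairwise disjoint, so one of them, say $F=F(j,z_j)$, misses $\alpha'$. By Lemma~\ref{l:cover}, $z_j1_{U'_F}\ne0$. By Proposition~\ref{p:dict}(iv) there is $V\subseteq U'_F$ with $z_j1_V=1_V$, and then $1_V\in P_{j,z_j}$. The union of the sets $V$ obtained in this way is dense in $U$, so Lemma~\ref{l:dense} applies.

Write $P=N_0\oplus P'$ with $N_n\subseteq P'$ for all $n\ge1$. The external direct sum of the $P_{n,z}$ embeds in $P'$, and its natural map to $P$ extends to a homomorphism $P'\to P$. The image is principal and essential, so it equals $P$. Hence $P\lesssim P'$, which contradicts direct finiteness.
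\end{proof}

Combining \eqref{eq:split}, (S6), Lemma~\ref{l:If} and Proposition~\ref{p:II}, we obtain the extension of \eqref{eq:DJ}.

\begin{theorem}\label{t:A}
Let $G$ be any group and $\sigma\in pm(G)$, and let $I$ index the orbits of isolated points of $\Omega_\sigma$. Then
\[
Q(\kpar^\sigma G)\cong\prod_{i\in I}M_{n_i}(\kappa^{\sigma_i}H_i)\times\QI\times\QIII ,
\]
where $\QI$ and $\QIII$ are regular right self-injective algebras of types $\mathrm I_\infty$ and $\mathrm{III}$, possibly zero. The product over $I$ is the largest directly finite direct factor. It is the whole ring if and only if the isolated points are dense in $\Omega_\sigma$.
\end{theorem}

\section{Free subalgebras of self-injective algebras}\label{s:free}

\textbf{In this section} $S\ne0$ is a regular right self-injective $\kappa$-algebra without non-zero abelian idempotents, and $C$ is its center. We say that $w_1,\dots,w_n\in S$ \textbf{act freely} on a right ideal $N$ if the map $N^n\to S$, $(x_k)\mapsto\sum w_kx_k$, is injective. The following is an analogue of Amitsur's lemma on locally linearly dependent operators \cite{Am}.

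\begin{lemma}\label{l:amitsur}
If $w_1,\dots,w_n$ are linearly independent over $C$, then they act freely on some non-zero principal right ideal.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $w_1,\dots,w_{n-1}$ act freely on $N=eS\ne0$, where $e$ is an idempotent. Suppose first that $w_nN'\not\subseteq\sum_{k<n}w_kN'$ for some principal $N'\subseteq N$. Then $w_n$ induces a non-zero map $N'\to S/\sum_{k<n}w_kN'$, and $w_1,\dots,w_n$ act freely on a complement of its kernel.

Otherwise there are unique $c_k\in\operatorname{End}(N)=eSe$ with $w_nx=\sum_{k<n}w_kc_kx$ for all $x\in N$, and they preserve every direct summand of $N$. So they commute with all idempotents of $eSe$. By halving, $eSe$ is a $2\times2$ matrix ring, and hence it is generated by its idempotents. By Lemma~\ref{l:std}(i) we may therefore take $c_k\in C$. The element $w=w_n-\sum_{k<n}c_kw_k$ annihilates $N$, whereas $\cc(N)w\ne0$ by independence. Thus $w$ is injective on some principal $0\ne M\subseteq\cc(N)S$. By (S2) we may assume that $M\lesssim N$.

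Let $p_1,\dots,p_{n-1}:S\to N$ be the components of a left inverse of the embedding $N^{n-1}\to S$. Let $\pi_1,\dots,\pi_r$ be the maps $p_kw_l$ and $p_kw$, for $k,l<n$. We claim that, after shrinking $M$, there is a decomposition
\[
N=L\oplus N'\qquad\text{with}\qquad 0\ne M\lesssim N',\quad\pi_j(M)\subseteq L\ \text{ for all }j .
\]
Start with $L=0$ and treat the $\pi_j$ one at a time. Let $\pi:M\to N'$ be the component of $\pi_j$ in $N'$. If $\ker\pi\ne0$, replace $M$ by $\ker\pi$. Otherwise halve $M=M'\oplus M''$, write $N'=\pi(M')\oplus N''$ with $\pi(M'')\subseteq N''$, and replace $(M,L,N')$ by $(M',L\oplus\pi(M'),N'')$. This proves the claim.

Let $\varphi:M\to N'$ be an embedding, and suppose that
\[
\sum_{k<n}w_k(x_k+\varphi x_k)+w(x+\varphi x)=0,\qquad x_k,x\in M.
\]
Here $w\varphi x=0$. Applying $p_k$ gives $\varphi x_k\in L$, so $x_k=0$. Then $wx=0$, so $x=0$. Hence $w_1,\dots,w_{n-1},w$ act freely on the non-zero principal right ideal $\{x+\varphi x:x\in M\}$. Since the $c_k$ are central, so do $w_1,\dots,w_n$.
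\end{proof}

\begin{corollary}\label{c:sep}
Let $W\subseteq S$ be a finite dimensional subspace and $z\ne0$ a central idempotent. There is a principal right ideal $0\ne N\subseteq zS$ such that, for all $w\in W$ and all right ideals $N'\subseteq N$, the equality $wN'=0$ implies $\cc(N')w=0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:std}(ii) we may assume that $zCW$ has a $zC$-basis $w_1,\dots,w_n$. Let it act freely on $N\subseteq zS$. If $zw=\sum c_kw_k$ and $wN'=0$, then $c_kN'=0$ for all $k$. As $C$ is regular, $c_k\cc(N')=0$.
\end{proof}

For the rest of the section assume that $S$ is a ring of right quotients of a subalgebra $R$ of \textbf{countable dimension}. Write $R=\bigcup_nW_n$, where $1\in W_1\subseteq W_2\subseteq\cdots$ and $d_n=\dim W_n<\infty$. All our assumptions pass to the non-zero direct factors of $S$. For prime algebras, statements like the next one go back to \cite{HO}.

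\begin{lemma}\label{l:faithful}
Every faithful principal right ideal $P$ is isomorphic to $S$. In particular, $S\cong E(S^{(\mathbb N)})$.
\end{lemma}

\begin{proof}
By repeated halving, $\bigoplus_nP_n^{d_n}\lesssim P$ for some faithful principal $P_n$. Consider the right ideals $N$ which satisfy the conclusion of Corollary~\ref{c:sep} for $W_n$ and embed in $P_n$. By (S2) they exist in every non-zero direct factor. Let $N_n$ be the sum of a maximal family of them with orthogonal central covers. Then $N_n\lesssim P_n$, and $wN_n\ne0$ for all non-zero $w\in W_n$.

Bases of the $W_n$ define a map $\bigoplus_nN_n^{d_n}\to S$ with image $\sum_nW_nN_n$. This image is essential, since each non-zero right ideal contains a non-zero element of some $W_n$. The map extends to $P$, and the extension is surjective because its image is principal. So $S\lesssim P$, and $P\cong S$ by (S4). For the last assertion, apply this to an infinite independent sequence of faithful principal right ideals and to the injective hull of their sum.
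\end{proof}

For an indexed family $Y$ of elements of $S$, let $Y^*$ be the set of formal words in $Y$, including the empty word.

\begin{definition}
A \textbf{free system} is a pair $(Y,P)$, where $Y$ is a countable family in $S$ and $P$ is a faithful principal right ideal, such that
\[
\mu:P^{(Y^*)}\to S,\qquad(p_u)\mapsto\sum_uup_u ,
\]
is injective and has essential image.
\end{definition}

For example, $(\varnothing,S)$ is a free system. In a free system the words are linearly independent over $C$, since $\sum c_uu=0$ implies $c_uP=0$ for all $u$. Thus $C$ and $Y$ generate a free algebra $C\langle Y\rangle$.

\begin{lemma}\label{l:step}
Let $(Y,P)$ be a free system and $W\ni1$ a finite dimensional subspace of $S$. There are a free system $(Y',P')$ with $Y'=Y\sqcup\{x_1,x_2,\dots\}$, an element $t\in S$ and a partition of unity $\mathcal Z$ such that
\[
0\neq zwt\in C\langle Y'\rangle\qquad\text{whenever }z\in\mathcal Z,\ w\in W,\ zw\neq0 .
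\]
\end{lemma}

\begin{proof}
The property of being a free system can be checked separately on the members of a partition of unity. By (S2) it is therefore enough to prove the lemma, with the trivial partition, in some non-zero direct factor of any given non-zero direct factor. So we may replace $S$ by a non-zero direct factor finitely many times, replacing all data by their components.

Take $N$ as in Corollary~\ref{c:sep}. Since $\operatorname{im}\mu$ is essential, there is an idempotent $0\ne e\in N$ with $We\subseteq\operatorname{im}\mu$. Pass to the factor $\cc(e)S$. Then $we\ne0$ for all non-zero $w\in W$, and this remains true in smaller factors.

Write $we=\sum_uup_u$ for each $w$ in a basis of $W$. This involves finitely many elements $p_u\in P$. By Lemma~\ref{l:std}(ii) we may assume that their $C$-span has a basis $v_1,\dots,v_d\in P$, where $d\ge1$ as $e\ne0$. Thus for every $w\in W$ there is a finite expression
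\begin{equation}\label{eq:we}
we=\sum_{u\in Y^*}\sum_{j\le d}c_{uj}\,uv_j,\qquad c_{uj}\in C .
\end{equation}
By Lemma~\ref{l:amitsur} and halving, $v_1,\dots,v_d$ act freely on some $M\oplus M'$ with $M\cong M'\ne0$ principal. We may assume that $M$ is faithful. A complement of $\bigoplus_{j\le d}v_jM$ in $P$ contains a copy of $M'$, so it is faithful. By Lemma~\ref{l:faithful} it is isomorphic to $E(M^{(\mathbb N)})$. Hence there are a faithful principal $P'$ and elements $v_j$, $j>d$, each injective on $M$, such that
\begin{equation}\label{eq:ess}
P'\oplus\bigoplus_{j\ge1}v_jM\le_eP .
\end{equation}

Let $\widetilde Y$ consist of the letters of $Y$ and of new letters $y_1,y_2,\dots$. Put $F_0=P'^{(\widetilde Y^*)}$ and $F=E(F_0)$. Each letter acts on $F_0$ by prefixing words, and this action extends uniquely to the nonsingular injective module $F$. By Lemma~\ref{l:faithful} there is an isomorphism $\psi:F\to M$. Cutting each word at its first new letter, if there is one, gives
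\[
F_0=\bigoplus_{u\in Y^*}u\Big(P'\oplus\bigoplus_{j\ge1}y_jF_0\Big).
\]
Define $\theta:F_0\to S$ by
\[
\theta(up)=up,\qquad\theta(uy_jb)=uv_j\psi(b)\qquad(u\in Y^*,\ p\in P',\ b\in F_0).
\]
This map is injective with essential image, because $(Y,P)$ is a free system, \eqref{eq:ess} holds, and $\psi(F_0)\le_eM$. So it extends to an isomorphism $\theta:F\to S$.

The map $\psi\theta^{-1}$ is left multiplication by some $s\in S$. Put $x_j=v_js$. Then $\theta$ carries the action of a letter of $Y$ to left multiplication by that element, and the action of $y_j$ to left multiplication by $x_j$. Therefore $\theta|_{F_0}$ is the map $\mu$ of the pair $(Y',P')$, and this pair is a free system.

Finally, put $t=es$. By \eqref{eq:we}, $wt=\sum c_{uj}\,ux_j\in C\langle Y'\rangle$. If $w\neq0$, then $we\ne0$, so some $c_{uj}\ne0$, and $wt\ne0$.
\end{proof}

\begin{theorem}\label{t:free}
Let $R$ be a right nonsingular $\kappa$-algebra of countable dimension such that $Q(R)$ has no non-zero abelian idempotents. Let $C$ be the center of $Q(R)$. Then
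\[
Q(R)\cong Q(C\langle X\rangle)
\]
as $C$-algebras.
\end{theorem}

\begin{proof}
Put $S=Q(R)$. Starting from $(\varnothing,S)$, apply Lemma~\ref{l:step} successively to $W_1,W_2,\dots$, obtaining elements $t_n$ and partitions $\mathcal Z_n$. The union of the resulting families is countably infinite, and together with $C$ it generates a subalgebra $A\cong C\langle X\rangle$.

Let $0\ne q\in S$. There are $n$ and $r\in W_n$ with $0\ne qr\in W_n$. Choose $z\in\mathcal Z_n$ with $zqr\ne0$. Then $a=zrt_n$ lies in $A$, and $qa=z(qr)t_n$ is a non-zero element of $A$. Thus $A_A\le_eS_A$.

Since $C$ is a subdirect product of fields, $A$ is a subdirect product of domains. So $A$ is reduced, and hence nonsingular. By (Q3) and (Q1), $Q(A)=Q(S)=S$.
\end{proof}

\section{Countable groups}\label{s:countable}

We return to the notation of Section~\ref{s:quot}. Call $U$ \textbf{transitive} if any two non-empty open subsets of $U$ are met by a common orbit. By Proposition~\ref{p:dict}(iii) and (iv), this means that $\cc(1_U)$ is an atom of the Boolean algebra of central idempotents. By Proposition~\ref{p:dict}(i), every atom of $Q_1$ arises in this way. Two transitive sets give the same atom exactly when some orbit meets both, and we then call them equivalent. Define $\varepsilon,\delta\in\{0,1\}$ and a cardinal $m$ as follows:
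\begin{itemize}
\item $\varepsilon=1$ if and only if some $U\subseteq\Omega_1$ is wandering;
\item $m$ is the number of equivalence classes of transitive sets $U\subseteq\Omega_1$;
\item $\delta=1$ if and only if some $U\subseteq\Omega_1$ contains neither a wandering nor a transitive set.
\end{itemize}

\begin{theorem}\label{t:B}
Let $G$ be countable and $\sigma\in pm(G)$. Then $m\le\aleph_0$, and $Q(\kpar^\sigma G)$ is isomorphic to
\[
\prod_{i\in I}M_{n_i}(\kappa^{\sigma_i}H_i)\times Q(M_\infty(\K))^{\varepsilon}\times Q(\kappa\langle X\rangle)^m\times Q(\K\langle X\rangle)^\delta .
\]
Two such algebras are isomorphic if and only if their products over $I$ are isomorphic and their triples $(\varepsilon,m,\delta)$ coincide.
\end{theorem}

\begin{proof}
The algebra $\Lambda$ has countable dimension. The countably many elements $\cc(1_U)$ are dense in the complete Boolean algebra of central idempotents of $Q_1$, so $m\le\aleph_0$. Recall that a non-trivial atomless complete Boolean algebra with a countable dense subset is isomorphic to the algebra of regular open subsets of the Cantor set.

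By Proposition~\ref{p:dict}(i) and (ii), $\QI\ne0$ exactly when $\varepsilon=1$, and every non-zero direct factor of $\QI$ contains $1_U$ for some wandering $U$. Such a set has more than one point, so it is not transitive. Hence $\QI$ has no central atoms. If $\QI\neq0$, its center is therefore $\K$, by Remark~\ref{r:center}.

It follows that $\QIII$ is the product of $m$ factors with center $\kappa$ and of a factor without central atoms. The latter is non-zero exactly when $\delta=1$, and then its center is $\K$. Each of these factors $zQ$ is the maximal right ring of quotients of $z\Lambda$. This algebra has countable dimension, and it is right nonsingular because its non-zero right ideals contain non-zero idempotents. Theorem~\ref{t:free} now gives the last two terms of the formula.

Suppose that $\QI\ne0$, and let $e$ be a faithful abelian idempotent of $\QI$. Every independent family of non-zero right ideals of $Q$ is countable, since each of them meets $\Lambda$ non-trivially. By (S2), $\QI$ is thus the injective hull of a countable direct sum of modules which embed in $eQ$. On the other hand, $\QI\cong\QI^2$ gives $(eQ)^{(\mathbb N)}\lesssim\QI$. By (S4), $\QI\cong E((eQ)^{(\mathbb N)})$. Hence there are matrix units $e_{kl}$, $k,l\in\mathbb N$, with $e_{11}$ abelian and faithful in $\QI$, such that
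\[
D=\bigoplus_ke_{kk}Q\le_e\QI .
\]
Together with the center they generate a subalgebra $A\cong M_\infty(\K)$. By Proposition~\ref{p:dict}(v), $De_{11}\subseteq A$.

Let $q,q'\in\QI$ with $q'\ne0$. By nonsingularity there is $x\in D$ with $qx\in D$ and $q'x\ne0$. By faithfulness there is $y$ with $q'xye_{11}\ne0$. Both $xye_{11}$ and $qxye_{11}$ lie in $A$. So $\QI$ is a ring of right quotients of $A$, and $\QI=Q(A)$.

Finally, the three factors in Theorem~\ref{t:A} are determined by $Q$. The triple is recovered from the central idempotents of the last two.
\end{proof}

To realize all triples we use the diagonal factor sets of \cite[Section 9.1]{DJ}. For every subset $\Sigma=\Sigma^{-1}$ of $G$ containing $1$, they provide an idempotent factor set with
\[
\Omega=\{\xi\subseteq G:1\in\xi,\ \xi^{-1}\xi\subseteq\Sigma\}.
\]

\begin{example}\label{e:full}
Let $G$ be infinite and $\Sigma=G$. There are no isolated points. Given cylinders $(\alpha,\gamma)^\sigma$ and $(\alpha',\gamma')^\sigma$, put $\xi=\alpha\cup g\alpha'$. For all but finitely many $g$, the point $\xi$ lies in the first cylinder and $g^{-1}\xi$ lies in the second. So $\Omega$ is transitive, and $(\varepsilon,m,\delta)=(0,1,0)$.
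\end{example}

\begin{example}\label{e:wand}
Let $G$ be free abelian, written additively, with orthonormal basis $b_0,b_1,\dots$, and let $\Sigma=\{b_k-b_l:k,l\ge0\}$. Suppose that $s\ne0$ and that $\xi$ and $\xi-u$ lie in $D_s$, where $u\neq0$. Then $s,u,u+s,u-s\in\Sigma$. This is impossible, since $|u+s|^2+|u-s|^2=8$. So every point other than $\{0\}$ has a neighborhood meeting each orbit at most once.

The points which contain $\{0,b_1-b_0,b_2-b_0\}$ are exactly the subsets of $\{b_k-b_0:k\geq0\}$ which contain these three elements. They form an open Cantor set. Thus $(\varepsilon,m,\delta)=(1,0,0)$.
\end{example}

\begin{example}\label{e:diffuse}
Let $G$ be the direct sum of the Klein four-groups $\{1,a_n,b_n,a_nb_n\}$, $n\in\mathbb N$. Let $\Sigma$ consist of the elements with no coordinate of the form $a_nb_n$. A set $\xi\ni1$ lies in $\Omega$ if and only if each of its projections is contained in $\{1,a_n\}$ or in $\{1,b_n\}$. These projections are constant on orbits.

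Given a cylinder $(\alpha,\gamma)^\sigma$, choose coordinates $n\neq n'$ in which all elements of $\alpha\cup\gamma$ are trivial. For $g\in\{a_n,b_n\}$ put $\xi_g=\alpha\cup g\alpha\cup\{a_{n'}\}$. Then $\xi_g$ and $g\xi_g$ are distinct points of the cylinder, so there are no isolated points and no wandering sets. The cylinder meets both $D_{a_n}$ and $D_{b_n}$, and no orbit does, so there are no transitive sets. Thus $(\varepsilon,m,\delta)=(0,0,1)$.
\end{example}

\begin{corollary}
Every triple with $\varepsilon,\delta\in\{0,1\}$ and $0\le m\le\aleph_0$ occurs for an idempotent factor set of a countable abelian group.
\end{corollary}

\begin{proof}
Let the pairs $(G_k,\Sigma_k)$ consist of $m$ copies of Example~\ref{e:full} with group $\mathbb Z$, of $\varepsilon$ copies of Example~\ref{e:wand} and of $\delta$ copies of Example~\ref{e:diffuse}. Put $G=\bigoplus G_k$ and $\Sigma=\{1\}\cup\bigcup\Sigma_k$. Each $\xi\in\Omega$ is contained in a single $G_k$. Apart from the point $\{1\}$, the spaces of the summands therefore partition $\Omega$ into open invariant subsets. So their triples add up.
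\end{proof}

\section{The partial group algebra of an infinite group}\label{s:untwisted}

If $\sigma$ is a global $2$-cocycle, then $\Omega_\sigma$ is the space of Example~\ref{e:full}. So Theorem~\ref{t:B} gives $Q(\kpar^\sigma G)\cong Q(\kappa\langle X\rangle)$ whenever $G$ is countably infinite. We finish by showing that countability cannot be dropped, even for $\sigma=1$.

\begin{theorem}\label{t:C}
\begin{enumerate}[(i)]
\item The algebras $Q(\kpar G)$ and $Q(\kappa\langle X\rangle)$ are isomorphic if and only if $G$ is countably infinite.
\item Let $G$ be an uncountable free group and $G'$ a locally finite group of the same cardinality. Then $Q(\kpar G)\not\cong Q(\kpar G')$.
\end{enumerate}
\end{theorem}

\begin{proof}
For finite $G$ the algebra $Q$ is finite dimensional, so let $G$ be infinite. Then $\Lambda=\kpar G$ is right nonsingular. Hence $\Lambda$ contains an uncountable direct sum of non-zero right ideals if and only if $Q$ does.

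(i) It remains to prove necessity. Suppose that $Q$ is a ring of right quotients of a subalgebra $A$ spanned by $a_1,a_2,\dots$. Then every direct sum of non-zero right ideals is countable. So the essential right ideal
\[
\{b\in\Lambda:a_1b,\dots,a_nb\in\Lambda\}
\]
contains a countable set $E_n$ which generates an essential right ideal. Choose a countable subgroup $H$ such that all $a_kb$, with $k\le n$ and $b\in E_n$, lie in the subalgebra $\Lambda_H$ generated by the $[h]$, $h\in H$.

Suppose that $g\notin H$, and take $0\ne a\in A\cap1_{D_g}Q$. For a large $n$ and some $b\in E_n$ we have $0\ne ab\in\Lambda_H\cap1_{D_g}\Lambda$. An element of $\Lambda_H$ has the form $\sum_{h\in H}\varphi_h[h]$, where $\varphi_h$ is supported in $D_h$ and $\varphi_h(\xi)$ depends only on $\xi\cap H$. Such a function cannot be supported in $D_g$ unless it is zero. This contradiction shows that $G=H$.

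(ii) For $\xi\in\Omega$, the algebra $\Lambda$ acts on the span of $\xi^{-1}$ in $\kappa G$: the element $[s]$ sends $g$ to $sg$ if $sg\in\xi^{-1}$, and to $0$ otherwise. These representations separate the elements of $\Lambda$. The image of $b_s=[s]-[s^{-1}][s]$ always lies in $(s-1)\kappa G$. As $s$ runs over a basis of the free group $G$, these subspaces are independent, because the Cayley graph is a tree. Hence $\bigoplus_sb_s\Lambda$ is an uncountable direct sum of non-zero right ideals.

For the group $G'$, let $A$ be the skew group algebra of the shift action on the locally constant functions on $2^{G'}$. Then $\kpar G'=eAe$, where $e$ is the characteristic function of $\{\xi:1\in\xi\}$. The translates of this set have dense union, so $xAe=0$ implies $x=0$. Therefore non-zero elements $a_j$ which generate independent right ideals of $eAe$ also generate independent right ideals of $A$.

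The algebra $A$ is the directed union of the analogous finite dimensional algebras $A_H$, where $H\le G'$ is finite, and $A_{H'}$ is a free left $A_H$-module for $H\le H'$. So the number $\rho(a)=\dim(aA_H)/\dim A_H$, for $a\in A_H$, does not depend on $H$. It is positive for $a\ne0$. Independence gives $\sum_j\rho(a_j)\le1$, so the family $(a_j)$ is countable.
\end{proof}

\end{document}
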